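# String sources without transverse pressure in full Einstein and Brans-Dicke gravity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Arazi and Simeone proved that a thick cylinder with no transverse pressure, and with tension different from its energy density, has no static interior metric in Einstein or Brans-Dicke gravity. Here we free this obstruction from all spatial symmetry and, separately, from time independence. In a complete static field whose source is under tension, the Tolman mass within distance $r$ obeys $\int M^2r^{-3}dr\le C$, with $C$ universal. Thus no static string of any shape can have a Tolman mass per unit length, and in Brans-Dicke theory none can have an energy per unit length. In general relativity the permitted growth of $M$ is optimal. For time-dependent, non-rotating sources with only a translation symmetry, we prove that the matter world lines have a finite past or a finite future. This holds in general relativity and for $\omega>-5/6$, and it includes gravitational radiation.

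*KEY WORDS:* Cosmic string; Brans-Dicke; static solutions; gravitational collapse.

*PACS numbers:* 04.20.Cv, 04.50.+h, 11.27.+d

## 1. INTRODUCTION

A thick cosmic string is usually described by an energy-momentum tensor with no transverse stress,

$$T_{\mu\nu}=\rho\,(u_\mu u_\nu-w\,n_\mu n_\nu). \tag{1}$$

Here $u$ is the four-velocity, $n\perp u$ is the unit vector along the string, and $w$ is the ratio of tension to energy density. For $w=1$, Vilenkin [1] found a conical field in linearized gravity. Hiscock [2], Gott [3] and Linet [4] obtained the corresponding exact solutions.

Small-scale wiggles lower the effective tension [5,6], so that $w<1$ and the string attracts matter at rest [7]. Arazi and Simeone [8] studied static cylinders with $\rho=\rho(r)$ and constant $w\neq1$. They proved that no interior solution exists in general relativity, or in Brans-Dicke theory with $\omega>-3/2$. The case $w=1$ had been excluded in Brans-Dicke theory by Sen, Banerjee and Banerjee [9]. The integral relations of [10,11] show how a static cylinder depends on its transverse pressure.

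These arguments use ordinary differential equations in the radius. They leave open whether the source could be held up by bending, twisting or modulating it. They also leave open the time-dependent alternative proposed at the end of [8]; particular non-static Brans-Dicke interiors with $w=1$ are given in [12].

In the present work we prove two results on these questions. We use signature $(-+++)$ and $G=1$, and all fields are smooth. The Brans-Dicke field is $\phi>0$, and $\omega>-3/2$. General relativity corresponds to $\phi=1$ and $1/(2\omega+3)=0$.

**(I) Static sources with no spatial symmetry.** Consider a static solution $ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j$, with $N>0$, on a connected three-manifold $\Sigma$ without boundary. Let $\rho$ be the energy density, $p_1,p_2,p_3$ the principal pressures and $P$ their sum. Suppose that

$$p_i+p_j\le0\quad(i\ne j),\qquad \rho+P\ge0, \tag{2}$$

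and that the metric $h=\phi^2N^2\gamma$ is complete. For the balls $B_r$ of $h$ about any point, define the Tolman mass and the scalar charge by

$$M(r)=\int_{B_r}(\rho+P)N\,dV_\gamma,\qquad Q(r)=\int_{B_r}(\rho-P)N\,dV_\gamma. \tag{3}$$

*Then, with a numerical constant $C$,*

$$\int_0^\infty\left[M(r)^2+\frac{Q(r)^2}{2\omega+3}\right]\frac{dr}{r^3}\le C. \tag{4}$$

Condition (2) holds for the tensor (1) with arbitrary functions $\rho\ge0$ and $0\le w\le1$ and an arbitrary direction field $n$. It also holds for any superposition of such tensors. Completeness of $h$ excludes horizons and singular boundaries. It is guaranteed if $\gamma$ is complete and $\phi N$ decays no faster than the inverse of the distance. No asymptotic form of the metric is assumed.

**(II) Time-dependent sources.** Consider a solution with source (1) and $\rho>0$, invariant under a spacelike Killing vector $\partial_z=\ell\,n$. Let $w$ be a function of $x=\ln\ell$ satisfying

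$$0\le w\le1,\qquad 0\le w'\le1-w^2,\qquad \sup w'<1. \tag{5}$$

This includes constant $w\in[0,1]$ and the equation of state of wiggly strings. Take a point at which $u$ has no vorticity. In general relativity suppose that $w\ne1$ there; in Brans-Dicke theory suppose that $\omega>-5/6$. *Then the world line through this point has finite proper length, within the solution, towards the past or towards the future.* No rotational symmetry or boundary condition is needed.

We use Geroch's reduction along a Killing vector [13]. The positivity of the Ricci tensor of $h$ was exploited in vacuum by Anderson [14]. The analytic tool behind (I) is the concavity of the entropy power, due to Costa [15] and carried over to manifolds in [16,17]. Our step is to show that its curvature term controls the Tolman mass. Result (II) extends Raychaudhuri's argument for dust [18]. Focusing equations for extremal world sheets were studied in [19,20]; here the sheets need not be extremal, and the curvature terms are fixed by the field equations.

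## 2. GENERAL RELATIVITY

### A. Static source, arbitrary shape

With $N=e^U$ the metric reads $ds^2=-e^{2U}dt^2+e^{-2U}h$, and its Ricci tensor is

$$R_{tt}=e^{4U}\Delta U,\qquad R_{ij}=R_{ij}(h)-2U_{,i}U_{,j}+h_{ij}\Delta U. \tag{6}$$

In this subsection, derivatives and unmarked integrals refer to $h$. If $S_{ij}$ is the stress tensor, the Einstein equations become

$$\Delta U\,dV_h=4\pi(\rho+P)N\,dV_\gamma, \tag{7}$$

$$R_{ij}(h)=2U_{,i}U_{,j}+8\pi\,(S_{ij}-P\gamma_{ij}). \tag{8}$$

The eigenvalues of $S_{ij}-P\gamma_{ij}$ are the numbers $-(p_i+p_j)$ with $i\neq j$. Hence (2) gives

$$\Delta U\ge0,\qquad \mathrm{Ric}(h)\ge2\,dU\otimes dU. \tag{9}$$

The estimate that follows uses only (9) and the completeness of $h$. If $\Sigma$ is compact, then $\Delta U$ integrates to zero and there is nothing to prove. We therefore take $\Sigma$ noncompact.

Let $d$ be the distance from the centre of the balls and $V(r)$ the volume of $B_r$. Let $H(\cdot,s)$ be the heat kernel with pole at the centre, so that $\partial_sH=\Delta H$. The letter $C$ denotes varying numerical constants. We need three standard facts about complete three-manifolds with $\mathrm{Ric}\ge0$.

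(a) The ratio $V(r)/r^3$ is nonincreasing and at most $4\pi/3$ (Bishop-Gromov).

(b) The heat kernel has unit integral and satisfies the Li-Yau estimates [21]

$$\frac{e^{-d^2/3s}}{C\,V(\sqrt s)}\le H\le\frac{C\,e^{-d^2/5s}}{V(\sqrt s)},\qquad \frac{|\nabla H|^2}{H}\le\Delta H+\frac{3H}{2s}. \tag{10}$$

(c) There are smooth cutoffs $0\le\eta_R\le1$, equal to one on $B_R$ and supported in $B_{2R}$, with $R|\nabla\eta_R|+R^2|\Delta\eta_R|\le C$ ([22], Theorem 6.33). Along $R=2,4,8,\dots$ they increase to one.

Put $f=-\ln H$ and define

$$Y(s)=\int Hf,\qquad I(s)=\int H|\nabla f|^2,\qquad m(s)=\int H\,\Delta U\ \ge0 .$$

From (10) we have $|f-\ln V(\sqrt s)|\le C+d^2/3s$, and from (a) and (10) we have $\int Hd^2\le Cs$. Also, $\int\eta_R\Delta H=\int H\Delta\eta_R\to0$, so the last inequality in (10) can be integrated. These facts give

$$|Y(s)-\ln V(\sqrt s)|\le C,\qquad I(s)\le\frac{3}{2s}, \tag{11}$$

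and they show that $\int H|f|$ is locally bounded in $s$.

The heat equation and the Bochner formula yield

$$(\partial_s-\Delta)(Hf)=H|\nabla f|^2,\qquad (\partial_s-\Delta)(H|\nabla f|^2)=-2H\left[|\nabla^2f|^2+\mathrm{Ric}(\nabla f,\nabla f)\right]. \tag{12}$$

We multiply by $\eta_R$ and integrate over $\Sigma\times[s_1,s_2]$. The terms containing $\Delta\eta_R$ tend to zero by the bounds just obtained. Each right-hand side has a fixed sign, so monotone convergence applies. Thus $I$ is locally absolutely continuous, $Y'=I$, and for almost every $s$

$$I'=-2\int H\left[|\nabla^2f|^2+\mathrm{Ric}(\nabla f,\nabla f)\right]. \tag{13}$$

Since $H\Delta f=H|\nabla f|^2-\Delta H$, we have $\int\eta_RH\Delta f\to I$. The Schwarz inequality then gives

$$I^2\le\int H(\Delta f)^2\le3\int H|\nabla^2f|^2 .$$

We now relate the Ricci term to the mass. Nothing is known about the growth of $\nabla U$, so we use a cutoff whose gradient is parallel to $\nabla f$. Let $\chi$ be smooth and nonincreasing, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. By (10), $\chi(f/b)$ has compact support for every $b>0$. Therefore

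$$\int\chi(f/b)\,H\Delta U=\int\left[\chi(f/b)-b^{-1}\chi'(f/b)\right]H\,\nabla f\cdot\nabla U .$$

The bracket is bounded by $1+b^{-1}\max|\chi'|$. Applying the Schwarz inequality, letting $b\to\infty$ and using (9), we find

$$m^2\le\int H(\nabla f\cdot\nabla U)^2\le\frac12\int H\,\mathrm{Ric}(\nabla f,\nabla f). \tag{14}$$

It follows from (13) that $I'\le-\frac23I^2-4m^2$. The entropy power $\Pi=e^{2Y/3}$ then satisfies

$$\Pi''\le-\frac83m^2\Pi,\qquad 0\le\Pi'=\frac23I\,\Pi\le\frac{\Pi}{s}\le C, \tag{15}$$

where the last two inequalities come from (11) and (a). Integration gives $\int_0^\infty m^2\Pi\,ds\le C$.

Finally set $s=r^2$. By (10) and (11),

$$m\ge\frac1{CV(r)}\int_{B_r}\Delta U,\qquad \Pi\ge\frac{V(r)^{2/3}}{C},$$

so that

$$\int_0^\infty\left(\int_{B_r}\Delta U\right)^2\frac{r\,dr}{V(r)^{4/3}}\le C. \tag{16}$$

The inner integral is $4\pi M(r)$ by (7), and $V(r)\le4\pi r^3/3$. Hence (4) holds in general relativity.

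### B. Strings, periodic sources and optimality

As $M$ is nondecreasing, the part of the integral (4) beyond $r$ is at least $M(r)^2/2r^2$. Consequently

$$M(r)/r\to0\qquad(r\to\infty). \tag{17}$$

A thin string with energy per unit length $\mathcal E$ and tension $\mathcal T$ contributes $(\mathcal E-\mathcal T)N\,dl$ to $M$ along an $h$-length $N\,dl$. So (17) is the natural obstruction to $\mathcal E>\mathcal T$.

To state this for a thick source, take an unbounded chain of points whose consecutive $h$-distances are at most $D$. Suppose that the $h$-ball of radius $\delta$ about each point contains a Tolman mass at least $m_0>0$. This is what we mean by a string with nonzero Tolman mass per unit length; the chain may follow any curve going to infinity.

Beyond some radius, every interval of length $D$ contains a value of $d$ taken on the chain. Choosing such intervals separated by gaps $2\delta$, we obtain disjoint balls, and therefore

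$$M(r)\ge\frac{m_0\,r}{2\delta+D}-\text{const}.$$

This contradicts (17). Hence *no static string satisfying the hypotheses of (I) has nonzero Tolman mass per unit length, whatever its shape.*

Periodic sources can be classified completely. Suppose that $h$ has an isometry which preserves $U$ and has an unbounded orbit, such as a discrete translation or a screw motion. If $\rho+P$ were positive at a point, its orbit would be a chain of the kind just excluded. Thus $\Delta U=0$.

For $q=|\nabla U|^2$, the Bochner formula and (9) now give $\Delta q\ge4q^2$. Therefore

$$4\int\eta_R^4q^2\le\int q\,\Delta(\eta_R^4)\le\frac C{R^2}\,V(2R)^{1/2}\left(\int\eta_R^4q^2\right)^{1/2}.$$

It follows that $\int\eta_R^4q^2\le C/R$, so $U$ is constant.

The cyclic group generated by the isometry is not relatively compact. It is therefore discrete, and it acts freely and properly. The quotient is a complete three-manifold with $\mathrm{Ric}\ge0$ and infinite fundamental group. The universal cover of such a manifold is the product of a line and a surface. This is due to Liu [23] in the noncompact case and to Cheeger and Gromoll [24] in the compact case. Hence, locally,

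$$ds^2=-dt^2+dz^2+\gamma_{AB}(x^1,x^2)\,dx^Adx^B. \tag{18}$$

The source is (1) with $w=1$, and $8\pi\rho$ is the Gaussian curvature of $\gamma_{AB}$. *The only periodic solutions satisfying the hypotheses of (I) are straight strings of Hiscock's type, with an arbitrary cross section.*

We now show that the growth allowed by (4) cannot be reduced. Let $M(r)$ be any smooth nondecreasing function which vanishes near $r=0$ and has $\int_0^\infty M^2r^{-3}dr<1/16$. Define

$$h=dr^2+j(r)^2g_{S^2},\qquad j''=-\frac{M^2}{j^3},\qquad U'=\frac M{j^2}, \tag{19}$$

with $j=r$ near the origin. As long as $j'\ge1/2$ we have $j\ge r/2$, and then $1-j'\le8\int M^2r^{-3}dr<1/2$. So $j$ exists for all $r$, with $1/2<j'\le1$, and $h$ is complete.

The radial eigenvalue of $\mathrm{Ric}(h)$ is $-2j''/j=2U'^2$. The tangential one is $-j''/j+(1-j'^2)/j^2\ge0$. By (8), the only stress is a radial tension. Moreover $\Delta U=M'/j^2\ge0$, so (2) holds and the Tolman mass is the prescribed function.

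Thus (4) characterizes the possible mass profiles up to the value of the constant. For example, $M\sim r/(\ln r)^\beta$ occurs if and only if $\beta>1/2$.

### C. Time-dependent source, translation symmetry

We first explain (5). A fibre of the source, stretched at fixed entropy, obeys $d(\mathcal E\ell)=\mathcal T\,d\ell$. Its squared transverse and longitudinal wave speeds are $w=\mathcal T/\mathcal E$ and $c_L^2=-d\mathcal T/d\mathcal E$ [25]. It follows that

$$w'=(1-w)(w+c_L^2).$$

Thus the first two conditions in (5) hold for every stable and causal equation of state. The third only keeps away from the limit $w=0$, $c_L=1$. For wiggly strings, $\mathcal E\mathcal T=\mu^2$ gives $w=\ell^2/(\ell^2+\ell_0^2)$, with $\ell_0$ constant. Then $w'=2w(1-w)$, which satisfies (5).

The most general metric with the Killing vector $\partial_z$ is

$$ds^2=e^{2\psi}(dz+A)^2+e^{-2\psi}k, \tag{20}$$

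where $k$ is a Lorentzian three-metric and $A$ is a one-form. Both polarizations of gravitational waves are included. Let $\xi=\frac12e^{2\psi}*dA$, where the dual, the operator $\Box$ and the Latin indices refer to $k$. The reduction formulas [13] are

$$\begin{aligned}\Box\psi&=-2\xi^a\xi_a-e^{-2\psi}R_{\mu\nu}n^\mu n^\nu,\\ R_{ab}(k)&=R_{ab}+2\psi_{,a}\psi_{,b}+2\xi_a\xi_b+e^{-2\psi}k_{ab}\,R_{\mu\nu}n^\mu n^\nu .\end{aligned} \tag{21}$$

Here $R_{ab}$ is the four-dimensional Ricci tensor on vectors orthogonal to $n$.

In general relativity $x=\psi$. It is convenient for Section 3 to write also $y=-\psi$, so that $k$ is $e^{-2y}$ times the physical metric orthogonal to $n$. The vector $v=e^yu$ is a unit vector of $k$. A dot denotes the derivative along $v$, and $D$ the gradient projected orthogonally to $v$. We put $\xi_0=\xi_av^a$ and denote the projected part of $\xi$ by $\xi_\perp$.

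For the source (1), $R_{\mu\nu}u^\mu u^\nu=R_{\mu\nu}n^\mu n^\nu=4\pi\rho(1-w)$. With $\bar\rho=e^{2y}\rho$, equations (21) give

$$\Box\psi=-2\xi^a\xi_a-4\pi(1-w)\bar\rho,\qquad R_{ab}(k)v^av^b=2\dot\psi^2+2\xi_0^2. \tag{22}$$

Killing's equation implies $\nabla_nn=-\nabla x$. The conservation law then says that the transverse acceleration of $u$ is $-w\,Dx$. The conformal factor adds $-Dy$, so the acceleration of $v$ with respect to $k$ is

$$a=-D\Phi=-\nabla\Phi-\dot\Phi\,v,\qquad \Phi=\int w\,dx+y. \tag{23}$$

By (23), the closed two-form $d(e^\Phi v_a\,dx^a)$ has zero contraction with $v$, and so it is transported by the flow. Its projection is proportional to the vorticity $\Omega_{ab}$ of $v$, which vanishes exactly when that of $u$ does. Therefore the vorticity vanishes along a whole world line if it vanishes at one point.

Let $\theta$ and $\sigma_{ab}$ be the expansion and the shear of $v$, and write $\sigma^2=\sigma_{ab}\sigma^{ab}$ and $\Omega^2=\Omega_{ab}\Omega^{ab}$. The Raychaudhuri equation in three dimensions is

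$$\dot\theta=-\tfrac12\theta^2-\sigma^2+\Omega^2-R_{ab}(k)v^av^b+\nabla_aa^a .$$

From (23), $\nabla_aa^a=-\Box\Phi-\ddot\Phi-\theta\dot\Phi$. In terms of $\Theta=\theta+\dot\Phi$ we obtain

$$\dot\Theta+\tfrac12\Theta^2=\tfrac12\dot\Phi^2-R_{ab}(k)v^av^b-\Box\Phi-\sigma^2+\Omega^2. \tag{24}$$

Since $d\Phi=(w-1)d\psi$, the first of equations (22) yields

$$\Box\Phi=w'\left(|Dx|^2-\dot x^2\right)+2(1-w)\left(\xi_\perp^2-\xi_0^2\right)+4\pi(1-w)^2\bar\rho. \tag{25}$$

Substitution in (24) gives the exact identity

$$\dot\Theta+\tfrac12\Theta^2=\Omega^2-K-L-4\pi(1-w)^2\bar\rho, \tag{26}$$

where

$$2K=(3+2w-w^2-2w')\,\dot y^2,\qquad L=\sigma^2+w'|Dx|^2+2w\,\xi_0^2+2(1-w)\,\xi_\perp^2 .$$

Conditions (5) imply $L\ge0$ and

$$2K\ge(1+\kappa)\,\dot y^2, \tag{27}$$

with $\kappa=2(1-\sup w')>0$.

We now pass to the physical proper time $\tau$, for which $d/d\tau=e^{-y}v^a\partial_a$. Define

$$X=e^{-y}\Theta=\nabla_\mu u^\mu+w\,\frac{d\ln\ell}{d\tau}. \tag{28}$$

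Then $dX/d\tau=e^{-2y}(\dot\Theta-\dot y\,\Theta)$. Minimizing over $\dot y$ with the help of (27), we find

$$\tfrac12\Theta^2+\dot y\,\Theta+K\ge\epsilon\,\Theta^2,\qquad \epsilon=\frac{\kappa}{2(1+\kappa)} .$$

On a world line without vorticity, (26) therefore implies

$$\frac{dX}{d\tau}\le-\epsilon X^2-4\pi(1-w)^2\rho. \tag{29}$$

For dust, $\epsilon=1/3$ and this is Raychaudhuri's inequality.

Suppose that $X=X_0<0$ at some point. To the future $X$ remains negative and $d(1/X)/d\tau\ge\epsilon$, so the remaining proper time is at most $1/(\epsilon|X_0|)$. If $X_0>0$, the same bound holds to the past. If $X_0=0$ and $w\ne1$, then $X$ passes from positive to negative values, and both the past and the future are finite. This last case includes a source released from rest at a moment of time symmetry. Hence (II) holds in general relativity.

## 3. BRANS-DICKE GRAVITY

Put $\alpha=(2\omega+3)^{-1/2}$, $\phi=e^{-2\alpha\varphi}$ and $\hat g_{\mu\nu}=\phi\,g_{\mu\nu}$. The Brans-Dicke equations take the form [26]

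$$\hat R_{\mu\nu}=2\varphi_{,\mu}\varphi_{,\nu}+\frac{8\pi}\phi\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}T\right),\qquad \hat\Box\varphi=-\frac{4\pi\alpha}{\phi^2}\,T, \tag{30}$$

where $T=g^{\mu\nu}T_{\mu\nu}$. Matter is conserved with respect to the physical metric $g$, to which all densities and proper times refer.

### A. Static source, arbitrary shape

We apply (6) to $\hat g$, for which $e^{2U}=\phi N^2$ and $h=\phi^2N^2\gamma$. Equation (7) is unchanged. The other equations are

$$\Delta\varphi\,dV_h=4\pi\alpha(\rho-P)N\,dV_\gamma, \tag{31}$$

$$R_{ij}(h)=2U_{,i}U_{,j}+2\varphi_{,i}\varphi_{,j}+\frac{8\pi}\phi(S_{ij}-P\gamma_{ij}). \tag{32}$$

Condition (2) implies $\rho\ge-P\ge0$. Thus both $U$ and $\varphi$ satisfy (9), and (16) holds for each of them. The inner integrals are $4\pi M$ and $4\pi\alpha Q$. Adding the two estimates proves (4).

It follows that $Q(r)/r\to0$. Since $\rho-P\ge\rho$, the argument of Section 2B now applies with the energy in place of the Tolman mass. Hence *in Brans-Dicke theory no static string satisfying the hypotheses of (I) has nonzero energy per unit length, even if $w=1$.*

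For a periodic solution the same argument gives $\rho=P=0$, and then (2) forces all the pressures to vanish. The functions $U$ and $\varphi$ are harmonic, so they are constant as in Section 2B. By (32), the spacetime is flat.

The bound on $Q$ also holds for stationary solutions, with $\gamma$ the metric orthogonal to the Killing observers and $\rho$, $S_{ij}$ measured by them. Indeed, (31) is unchanged, and the twist only adds a nonnegative term to (32) [13].

### B. Time-dependent source, translation symmetry

We now write $\hat g$ in the form (20), so that $e^{2\psi}=\phi\ell^2$, and define

$$x=\ln\ell=\psi+\alpha\varphi,\qquad y=-\ln(\phi\ell)=-\psi+\alpha\varphi,\qquad \bar\rho=e^{2y}\rho/\phi .$$

Again $k$ is $e^{-2y}$ times the physical metric orthogonal to $n$, and $v=e^yu$. Equations (23) and (24), and the transport of vorticity, therefore remain valid.

From (21) and (30), the first of equations (22) is unchanged, while

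$$\Box\varphi=4\pi\alpha(1+w)\bar\rho,\qquad R_{ab}(k)v^av^b=2\dot\psi^2+2\dot\varphi^2+2\xi_0^2. \tag{33}$$

Now $d\Phi=(w-1)d\psi+\alpha(1+w)d\varphi$, so (25) acquires the additional term $4\pi\alpha^2(1+w)^2\bar\rho$. With the same $L$ as before, (24) becomes

$$\dot\Theta+\tfrac12\Theta^2=\Omega^2-K-L-4\pi\bar\rho\left[(1-w)^2+\frac{(1+w)^2}{2\omega+3}\right], \tag{34}$$

where

$$K=2\dot\psi^2+2\dot\varphi^2-w'\dot x^2-\tfrac12(w\dot x+\dot y)^2 .$$

The theorem of [8] is contained in (26) and (34). For a static field with $A=0$ and any constant $w$, every term vanishes except the last one. The bracket must then be zero, which is equation (35) of [8]. Rotational symmetry plays no part in this conclusion.

To estimate $K$, set $\lambda=2(\omega+1)$ and $\nu=1-w^2-w'\ge0$. Using $2\psi=x-y$ and $2\alpha\varphi=x+y$, we find

$$2K=(w\dot x-\dot y)^2+2\nu\,\dot x^2+\lambda\,(\dot x+\dot y)^2. \tag{35}$$

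The condition $\omega>-5/6$ means $\lambda>1/3$. Minimizing (35) over $\dot x$ gives

$$2K\ge\left[1+\frac{\lambda(w^2+2w+2\nu)-w^2}{\lambda+w^2+2\nu}\right]\dot y^2 .$$

Because $0\le w\le1$, the numerator is at least $(3\lambda-1)w^2+2\lambda\nu$. Also $w^2+\nu=1-w'\le1$, so the denominator is at most $\lambda+2$. Thus (27) holds with

$$\kappa=\frac{\min(3\lambda-1,\,2\lambda)}{\lambda+2}\,(1-\sup w')>0 .$$

The steps leading to (29) can now be repeated, with

$$X=e^{-y}\Theta=\nabla_\mu u^\mu+w\,\frac{d\ln\ell}{d\tau}+\frac{d\ln\phi}{d\tau}.$$

On a world line without vorticity they give

$$\frac{dX}{d\tau}\le-\epsilon X^2-\frac{4\pi\rho}\phi\left[(1-w)^2+\frac{(1+w)^2}{2\omega+3}\right],\qquad \epsilon=\frac\kappa{2(1+\kappa)}. \tag{36}$$

The bracket is positive for every $w$, so the bounds on the proper time found after (29) apply even when $w=1$. Hence (II) holds in Brans-Dicke theory.

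For $-1\le\omega\le-5/6$, equation (35) still gives $K\ge0$. Then $\Theta$ is strictly decreasing on every world line without vorticity, which excludes periodic oscillations in this range as well.

## 4. DISCUSSION

The obstruction found in [8] for static cylinders persists without their symmetry. A complete static source under tension cannot keep a Tolman mass per unit length, however it is bent, twisted or modulated. Among periodic sources, only the straight strings (18) survive in general relativity, and none survives in Brans-Dicke theory.

Time dependence, one of the two remedies suggested in [8], does not produce a lasting averaged string either. A translation-invariant, non-rotating source obeying (5) can neither oscillate forever nor settle into equilibrium, even with gravitational and scalar radiation. Rotation is a real exception: $\Omega^2$ is the only positive term on the right of (26), and it supports van Stockum's dust cylinder [27].

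Some questions remain open. We have not determined the best constant in (4), or whether $-5/6$ is the optimal threshold in (II). Like Raychaudhuri's theorem, (II) does not identify the breakdown. It could be a curvature singularity, a crossing of fibres, or a point where $\partial_z$ ceases to be spacelike. Finally, sources that depend on both $t$ and $z$, such as the unaveraged wiggles themselves, lie outside both results.

## REFERENCES

1. A. Vilenkin, Phys. Rev. **D 23**, 852 (1981).
2. W. A. Hiscock, Phys. Rev. **D 31**, 3288 (1985).
3. J. R. Gott, Astrophys. J. **288**, 422 (1985).
4. B. Linet, Gen. Rel. Grav. **17**, 1109 (1985).
5. B. Carter, Phys. Rev. **D 41**, 3869 (1990).
6. A. Vilenkin, Phys. Rev. **D 41**, 3038 (1990).
7. T. Vachaspati and A. Vilenkin, Phys. Rev. Lett. **67**, 1057 (1991).
8. A. Arazi and C. Simeone, *Cylindrical sources in full Einstein and Brans-Dicke gravity*, arXiv:gr-qc/0005026.
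9. A. A. Sen, N. Banerjee and A. Banerjee, Phys. Rev. **D 56**, 3706 (1997).
10. V. P. Frolov, W. Israel and W. G. Unruh, Phys. Rev. **D 39**, 1084 (1989).
11. J. Colding, N. K. Nielsen and Y. Verbin, arXiv:gr-qc/9705044.
12. A. A. Sen and N. Banerjee, arXiv:gr-qc/9803030.
13. R. Geroch, J. Math. Phys. **12**, 918 (1971).
14. M. T. Anderson, Ann. Henri Poincaré **1**, 977 (2000).
15. M. H. M. Costa, IEEE Trans. Inf. Theory **31**, 751 (1985).
16. C. Villani, IEEE Trans. Inf. Theory **46**, 1695 (2000).
17. S. Li and X.-D. Li, arXiv:2001.00410.
18. A. Raychaudhuri, Phys. Rev. **98**, 1123 (1955).
19. R. Capovilla and J. Guven, Phys. Rev. **D 52**, 1072 (1995).
20. Y. S. Cho and S.-T. Hong, arXiv:0806.2061.
21. P. Li and S.-T. Yau, Acta Math. **156**, 153 (1986).
22. J. Cheeger and T. H. Colding, Ann. Math. **144**, 189 (1996).
23. G. Liu, Invent. Math. **193**, 367 (2013).
24. J. Cheeger and D. Gromoll, J. Diff. Geom. **6**, 119 (1971).
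25. B. Carter, Phys. Lett. **B 228**, 466 (1989).
26. T. Damour and G. Esposito-Farèse, Class. Quantum Grav. **9**, 2093 (1992).
27. W. J. van Stockum, Proc. R. Soc. Edinburgh **57**, 135 (1937).
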